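# A short proof that the time constant of highly supercritical percolation is $1+\frac{1-p}{2}+o(1-p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basdevant, Enriquez and Gerin proved that the time constant along an axis of bond percolation on $\mathbb Z^2$ is $1+(1-p)/2+o(1-p)$ as $p\to1$. The known proofs take the coefficient $1/2$ from an exact solution of the discrete-time exclusion process, and then repair optimal paths of an auxiliary model. We give a short proof that quotes no exact solution. The coefficient arises as twice the probability that a simple random walk has a local minimum at the origin. The proof also gives the existence of the time constant, and the lower bound $1+\frac12\log(1/p)$ in place of $2-\sqrt p$.

## 1. Introduction

Each edge of $\mathbb Z^2$ is open with probability $p$ and closed with probability $\varepsilon=1-p$, independently. Write $x\leftrightarrow y$ if an open path joins $x$ to $y$, and let $D(x,y)$ be the least length of such a path. Write $0\leftrightarrow\infty$ if the origin lies in the infinite open cluster. On this event there are almost surely infinitely many $n\geq1$ with $0\leftrightarrow(n,0)$, by ergodicity and uniqueness of the infinite cluster [8].

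**Theorem.** *For each $p\in(5/6,1)$ there is a constant $\mu_p$ such that, almost surely on $\{0\leftrightarrow\infty\}$,*
$$\lim_{\substack{n\to\infty\\ 0\leftrightarrow(n,0)}}\frac{D(0,(n,0))}{n}=\mu_p .$$
*It satisfies $\mu_p\ge 1+\frac12\log(1/p)$, and*
$$\mu_p=1+\frac{1-p}{2}+o(1-p)\qquad\text{as }p\to1 .$$

### Previous results

Garet and Marchand [7] proved that the limit exists for all $p>1/2$. The expansion is the main theorem of Basdevant, Enriquez and Gerin [1]. I know of two proofs of it.

* The proof in [1] adds diagonal edges to the lattice. It identifies distances in a strip with the discrete-time totally asymmetric simple exclusion process (TASEP) with open boundaries. It then uses the matrix-product solution of that process [6], asymptotics of binomial sums, the FKG inequality, a block construction, and second-moment bounds on $D$.

* Basdevant, Enriquez, Gerin and Gouéré [2] use the same auxiliary model on the whole plane, and quote the limit shape of geometric last-passage percolation [9]. They construct a canonical geodesic and determine the conditional law of the edges given the particle trajectories. They then bound the necessary detours by counting lattice animals. They obtain an error term $O(\varepsilon^2)$, an extension to directions near the axis, and the bound $\mu_p\ge2-\sqrt p$.

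Both proofs rely on [7].

### What is new

The contribution is a simpler proof of the theorem of [1] in full, together with the improved lower bound. I do not reprove the sharper error term or the off-axis results of [2]. There are three simplifications.

1. We extend $D$ to an integrable metric on all of $\mathbb Z^2$. The limit then exists by Kingman's theorem, with no conditioning on the infinite cluster.
2. We generate the closed horizontal edges from Poisson processes that do not depend on $p$. The coefficient $1/2$ then follows from the fact that a cyclic sequence of signs has as many ascents as descents.
3. For the upper bound we fix one path avoiding the Poisson points, and only then let $p\to1$. Dominated convergence replaces the block construction of [1] and the analysis of the environment around a geodesic in [2].

The proof uses Kingman's subadditive ergodic theorem [11], the law of large numbers and basic properties of Poisson processes. It assumes no result on chemical distances, exclusion processes or last-passage percolation.

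### Credit for the ingredients

The link with TASEP is due to [1]. Backward geodesics and detours around dual clusters appear in [2]. Lemma 1 is a variant of the topological proposition there, proved here by a mod 2 argument in the spirit of Timár [15]. A Poisson coupling of the same kind is used for a different first-passage problem in [3].

The height process of Section 3 is continuous-time TASEP, and the invariance proved in Lemma 2 goes back to Spitzer [14]. Computing growth rates from stationary processes is a standard method; see [13]. The least cost of a route in Section 4 is the Poisson-avoiding metric of [4, 5]. Its growth rate is also a consequence of Rost's theorem [12], but we prove the one inequality we need directly. The concatenation of point-to-line paths used for this is a classical device in first-passage percolation.

## 2. A finite metric that extends $D$

Assume $\varepsilon<1/6$. A *face* is a unit square of the lattice. Call two edges *adjacent* if they bound a common face, so that each edge is adjacent to six others.

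For a closed edge $e$, let $C(e)$ be the set of edges, including $e$, that can be reached from $e$ by a chain of adjacent closed edges. For an open edge put $C(e)=\varnothing$. At most $6^k$ chains of $k+1$ distinct edges start at $e$, so
$$\mathbb E\big[\,|C(e)|-\mathbf 1_{\{e\text{ closed}\}}\big]\le\sum_{k\ge1}6^k\varepsilon^{k+1}=\frac{6\varepsilon^2}{1-6\varepsilon}.\tag{1}$$

Give every edge, open or closed, the weight
$$\tau(e)=1+8|C(e)|.$$
Let $d(x,y)$ be the least total weight of a lattice path from $x$ to $y$.

**Lemma 1.** *If $x\leftrightarrow y$, then $d(x,y)=D(x,y)$.*

*Proof.* Open edges have weight $1$, so $d\le D$. For the converse, let $x\ne y$. Let $\gamma$ be any self-avoiding lattice path from $x$ to $y$, and let $\pi$ be an open one. We regard paths as sets of edges, and add sets of edges mod 2. For a set $F$ of faces, let $\partial F$ be the set of edges with exactly one of their two faces in $F$.

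All degrees in $\gamma+\pi$ are even, so it is a sum of cycles. Each cycle bounds the faces inside it. Hence $\gamma+\pi=\partial F$ for a finite set $F$ of faces.

Let $W=\bigcup_{e\in\gamma}C(e)$, let $U$ be the set of faces having a side in $W$, and put
$$\gamma'=\gamma+\partial(F\cap U).$$
No closed edge $e$ belongs to $\gamma'$, for the following reasons.

* If $e\in W$, both faces of $e$ lie in $U$. So $e\in\partial(F\cap U)$ if and only if $e\in\partial F$. Since $e\notin\pi$, this holds if and only if $e\in\gamma$.
* If $e\notin W$, then $e\notin\gamma$, and neither face of $e$ lies in $U$.

The vertices of odd degree in $\gamma'$ are exactly $x$ and $y$. So $\gamma'$ contains a path from $x$ to $y$, and this path is open. Therefore
$$D(x,y)\le|\gamma|+4|U|\le|\gamma|+8|W|\le\sum_{e\in\gamma}\tau(e).\qquad\square$$

Put $d_n=d(0,(n,0))$. The variables $d((m,0),(n,0))$ are nonnegative and subadditive, and they are integrable by (1). They are stationary under the horizontal shift, which is ergodic. By Kingman's theorem,
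$$\frac{d_n}{n}\longrightarrow\mu_p:=\inf_{n\ge1}\frac{\mathbb E\,d_n}{n}\qquad\text{almost surely.}\tag{2}$$
Together with Lemma 1, this proves the first assertion of the theorem.

## 3. The lower bound

**Marks.** On each *row* $[0,\infty)\times\{j\}$, $j\in\mathbb Z$, place an independent Poisson process of rate $1$. We call its points *marks*, and call the first coordinate *time*. Set
$$\lambda=\log(1/p),\qquad\text{so that }\lambda\sim\varepsilon\text{ as }p\to1.$$

For $i\ge0$, declare the edge from $(i,j)$ to $(i+1,j)$ open if row $j$ has no mark in $(i\lambda,(i+1)\lambda]$. This has probability $e^{-\lambda}=p$. Declare all other edges open with probability $p$, independently of each other and of the marks. The result is bond percolation with parameter $p$. We use the same marks for every $p$.

**Heights.** Let $(h_0(j))_{j\in\mathbb Z}$ be an independent two-sided simple random walk with $h_0(0)=0$. Let it evolve, right-continuously in $t$, by the following rule. The height $h_t(j)$ can change only at a mark $(t,j)$, where it is reset to
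$$h_t(j)=1+\min\{h_{t-}(j-1),\,h_{t-}(j+1)\}.\tag{3}$$
This raises a local minimum by $2$ and otherwise changes nothing. In particular, neighbouring heights always differ by exactly $1$.

The process is almost surely well defined. No two marks have the same time, and for every $t$ there are arbitrarily high and arbitrarily low rows with no mark in $[0,t]$. Between two such rows there are only finitely many updates up to time $t$.

**Lemma 2.** $\mathbb E\,h_t(0)=t/2$.

*Proof.* Consider the signs $\sigma_t(j)=h_t(j+1)-h_t(j)$. A mark on row $j$ turns the pair $(\sigma(j-1),\sigma(j))$ from $(-,+)$ into $(+,-)$, and otherwise does nothing.

First run this rule on the indices $-L,\dots,L$ arranged in a cycle, using the same marks and initial signs. This is a finite Markov chain. The total rate out of a state is its number of consecutive pairs $(-,+)$. The sum of the rates into it is its number of consecutive pairs $(+,-)$. On a cycle these two numbers are equal. Hence the uniform law is stationary, and the signs on the cycle are independent and uniform at every time.

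Suppose two rows $a,b$ with $-L\le a<0<b\le L$ have no mark in $[0,t]$. Then $\sigma(a),\dots,\sigma(b-1)$ evolve identically on the cycle and on $\mathbb Z$ up to time $t$. Such rows exist with probability tending to $1$ as $L\to\infty$. Therefore, for every $t$,
$$\mathbb P(0\text{ is a local minimum of }h_t)=\mathbb P\big(\sigma_t(-1)=-1,\ \sigma_t(0)=+1\big)=\tfrac14 .$$

Marks arrive on row $0$ at rate $1$, independently of the past. Each one raises $h(0)$ by $2$ exactly when $0$ is a local minimum. So $\mathbb E\,h_t(0)=2\int_0^t\frac14\,ds=t/2$. $\square$

Define a function on $\mathbb Z^2$ by
$$H(i,j)=i+h_{\lambda\max(i,0)}(j).$$
It changes by exactly $1$ across every vertical edge and across every open horizontal edge.

If $e$ is a closed horizontal edge, let $k\ge1$ be least such that its translate by $(0,k)$ is open. Then $k\le|C(e)|$. Going up $k$ steps, across, and down $k$ steps shows that $H$ changes by at most $2k+1\le\tau(e)$ across $e$.

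Thus $H$ changes by at most $\tau(e)$ across every edge $e$, and so
$$d_n\ge H(n,0)-H(0,0)=n+h_{\lambda n}(0).$$
Taking expectations and using (2) and Lemma 2, we obtain
$$\mu_p\ge1+\frac\lambda2 .\tag{4}$$

## 4. Routes that avoid the marks

The parameter $p$ plays no role in this section. A *route* is a path that contains no mark and consists of finitely many leftward segments along rows and vertical unit steps between rows. Its *cost* is its number of vertical steps. Let $X_T$ be the least cost of a route from $(T,0)$ to $(0,0)$.

**Lemma 3.** $\displaystyle\inf_{T>0}\frac{\mathbb E\,X_T}{T}\le\frac12$.

*Proof.* **Step 1: follow the heights downhill.** Fix $S>0$. Start at $(S,0)$ and move left. Suppose we are on row $j$ and the next mark ahead is $(t,j)$. By (3), some $j'\in\{j-1,j+1\}$ satisfies $h_t(j')=h_t(j)-1$. If both do, choose one by a fair coin. Step to row $j'$ just before reaching the mark, at a time $s>t$ so close to $t$ that neither row has a mark in $(t,s]$. Then continue to the left.

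This route never leaves a row that has no mark in $[0,S]$, so it stays between two such rows. It dodges each of the finitely many marks there at most once. Hence it reaches a point $(0,J)$ at a finite cost $V\ge|J|$. The construction is symmetric under $j\mapsto-j$, so $J$ and $-J$ have the same law.

Along the route, the height is constant on horizontal segments and drops by $1$ at each vertical step. Therefore
$$V=h_S(0)-h_0(J).$$

Fix $\delta\in(0,1)$ and let $M=\sup_{j}\,(-h_0(j)-\delta|j|)\ge0$. This variable does not depend on $S$. It is integrable, because $\cosh\delta\le e^{\delta^2/2}$ gives
$$\mathbb E\,e^{\delta M}\le\sum_{j\in\mathbb Z}\big(e^{-\delta^2}\cosh\delta\big)^{|j|}<\infty .$$
Since $-h_0(J)\le M+\delta V$, we have $(1-\delta)V\le h_S(0)+M$. By Lemma 2,
$$\mathbb E\,V\le\frac{S/2+\mathbb E\,M}{1-\delta}.\tag{5}$$
In particular $J$ is integrable, and $\mathbb E\,J=0$ by symmetry.

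**Step 2: return to the axis.** Start at $(mS,0)$ and cross the $m$ time intervals of length $S$ from right to left. In each interval apply Step 1, translated to the current starting point, with a fresh random walk and fresh coins.

The marks in each interval are independent of the stages already completed, and their law is invariant under vertical translation. So the costs and vertical displacements $(V_k,J_k)$ of the stages are independent copies of $(V,J)$. At time $0$, return to the origin by vertical steps. This shows that
$$X_{mS}\le V_1+\dots+V_m+|J_1+\dots+J_m|.$$

The $L^1$ law of large numbers gives $\mathbb E|J_1+\dots+J_m|=o(m)$. Letting $m\to\infty$ and using (5),
$$\inf_{T>0}\frac{\mathbb E\,X_T}{T}\le\frac{\mathbb E\,V}{S}\le\frac1{1-\delta}\Big(\frac12+\frac{\mathbb E\,M}{S}\Big).$$
Now let $S\to\infty$, and then $\delta\to0$. $\square$

## 5. The upper bound

Fix $T>0$ with $\mathbb E\,X_T<\infty$. We let $p\to1$ with $n=\lfloor T/\lambda\rfloor$, so that $n\varepsilon\to T$. Let
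$$B_p=\{d_n>n+X_T\}.$$

Condition on the marks, and fix a route of cost $X_T$ from $(T,0)$ to $(0,0)$. Replace each of its corners and endpoints $(s,j)$ by $(\lfloor s/\lambda\rfloor,j)$. This gives a lattice path from $(n,0)$ to the origin with $n$ horizontal steps and $X_T$ vertical steps.

A horizontal segment $[s,s']\times\{j\}$ of the route becomes a string of open edges provided that row $j$ has no mark in $(s-\lambda,s']$. There are finitely many segments, and each is at positive distance from the marks. So all horizontal edges of the path are open once $\lambda$ is small enough. Its vertical edges are independent of the marks, so the conditional probability that one of them is closed is at most $\varepsilon X_T$. Hence
$$\mathbb P(B_p\mid\text{marks})\longrightarrow0\qquad\text{almost surely as }p\to1.\tag{6}$$

On $B_p$ we use instead the straight path $e_1,\dots,e_n$ along the axis. Let $N$ be the number of marks in $[0,T]\times\{0\}$. This variable is integrable and does not depend on $p$. At most $N$ of the edges $e_i$ are closed, so
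$$d_n-n\le8\sum_{i=1}^n|C(e_i)|\le 8N+8R,\qquad\text{where }R=\sum_{i=1}^n\big(|C(e_i)|-\mathbf 1_{\{e_i\text{ closed}\}}\big)\ge0 .$$
Off $B_p$ we have $d_n-n\le X_T$. By (2),
$$n(\mu_p-1)\le\mathbb E\,d_n-n\le\mathbb E\,X_T+8\,\mathbb E\big[N\,\mathbb P(B_p\mid\text{marks})\big]+8\,\mathbb E\,R .$$

The second term on the right tends to $0$ by (6) and dominated convergence. The third is $O(n\varepsilon^2)$ by (1), so it also tends to $0$. Since $n\varepsilon\to T$,
$$\limsup_{p\to1}\frac{\mu_p-1}{\varepsilon}\le\frac{\mathbb E\,X_T}{T}.$$
Taking the infimum over $T$ and applying Lemma 3 bounds the left side by $1/2$. Together with (4) and $\lambda\sim\varepsilon$, this proves the theorem. $\blacksquare$

**Remark.** In Sections 2 and 3, the assumption $p>5/6$ serves only to ensure that $\mathbb E|C(e)|<\infty$. The sets $C(e)$ are the clusters of bond percolation with parameter $\varepsilon$ on the dual square lattice. These have finite mean size for every $\varepsilon<1/2$, by Kesten's theorem [10] (see also [8]). So $\mu_p\ge1+\frac12\log(1/p)$ holds for all $p\in(1/2,1)$. This is strictly stronger than the bound $2-\sqrt p$ of [2], because $-\log\sqrt p>1-\sqrt p$.
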